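\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\GG}[1]{\ensuremath{#1\textup{\textsf{-GG}}(S)}}

\title{A short elementary proof that\\ 10-Gabriel graphs are Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two points of a finite planar set $S$ are adjacent in its \emph{$k$-Gabriel
graph} when at most $k$ other points of $S$ lie in the closed disk of which
they span a diameter. Kaiser, Saumell and Van Cleemput proved that this graph
is Hamiltonian for $k=10$, by a reduction to Fodor's theorem on the densest
packing of twelve circles in a circle. We give a short proof that needs neither
the reduction nor any packing theorem. After the usual exchange of edges, it
only adds up ten angles around one point.
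\end{abstract}

\section{Introduction}
\label{sec:intro}

Throughout, $S$ is a set of $n\geq 3$ points in the plane, not necessarily in
general position, and $d(p,q)$ is the Euclidean distance. The \emph{$k$-Gabriel
graph} $\GG{k}$ has vertex set $S$, and $pq$ is one of its edges when the closed
disk with diameter $\overline{pq}$ holds at most $k$ points of $S$ besides $p$
and $q$. A Hamiltonian cycle of the complete graph on $S$ is a \emph{bottleneck}
cycle if its longest edge is as short as possible.

The graph $\GG{0}$ need not be Hamiltonian, and Dillencourt~\cite{Dillencourt}
showed that the Delaunay triangulation, which contains it, need not be either.
A theorem of Chang \textit{et al.}~\cite{Chang} on relative neighborhood graphs
implies that $\GG{19}$ always is. Abellanas \textit{et al.}~\cite{Abellanas}
lowered the order to 15, and Kaiser \textit{et al.}~\cite{Kaiser} lowered it to
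10, which to our knowledge is still the record. Bose \textit{et al.}~\cite{Bose}
have since treated convex shapes other than the disk. The purpose of this note
is to simplify the proof of the result of Kaiser \textit{et al.}

\begin{theorem}[\cite{Kaiser}]\label{thm:main}
For every set $S$ of $n\geq 3$ points in the plane, $\GG{10}$ is Hamiltonian.
In fact, it contains a bottleneck Hamiltonian cycle.
\end{theorem}

The proof in~\cite{Kaiser} has three parts. First, an exchange argument going
back to~\cite{Abellanas,Chang} turns the points in the disk of an edge into
equally many points that are far from each other. Second, a projection and a
case analysis turn those points into a packing of unit disks in a disk of
radius~4. Third, Fodor's solution of the twelve-circle packing
problem~\cite{Fodor}, a paper in its own right, bounds the size of the packing.

We keep the first part and replace the other two by a direct count. One disk of
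the packing is centered at an endpoint of the edge, and the packing bound makes
no use of its position. That position keeps all but three of the points well
away from the midpoint of the edge. Once the nearest point is discarded, the
angles at the midpoint leave room for only nine others.

The tools are classical. Bounding a separated set by adding central angles is
the method of Bateman and Erd\H{o}s~\cite{Bateman}, on which Fodor also builds.
Cones at the midpoint of an edge were used by Abellanas
\textit{et al.}~\cite{Abellanas} and, for matchings, by Biniaz
\textit{et al.}~\cite{BiniazMatching}. Our Lemma~\ref{lem:angles} extends a
computation made in~\cite{Kaiser} for two points at distance more than 3 from
the midpoint. Our contribution is to combine this extension with the three
rough estimates of Lemma~\ref{lem:norms}, which already gives the bound 10.

Section~\ref{sec:proof} contains the whole proof and relies on no outside
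result. Section~\ref{sec:remarks} comments on the limits of the argument.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We begin with the exchange argument of~\cite{Abellanas,Chang}, in the notation
of~\cite{Kaiser}. For each Hamiltonian cycle of the complete graph on $S$, list
its edge lengths from longest to shortest, and let $m$ be a cycle whose list is
lexicographically smallest. Then $m$ is a bottleneck cycle. Moreover, if
deleting some edges of $m$ and then inserting equally many gives a Hamiltonian
cycle, the longest inserted edge is at least as long as the longest deleted one,
since otherwise the new list would be smaller.

Fix an edge $xy$ of $m$, and apply a similarity so that $x=(-1,0)$ and
$y=(1,0)$. Let $o$ be the origin and put $\norm{p}=d(p,o)$. Walk along the path
$m-xy$ from $y$ to $x$. Let $u_1,\dots,u_\kappa$ be the points of
$S\setminus\{x,y\}$ with $\norm{u_i}\leq 1$, in the order in which they are met,
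and let $s_i$ be the vertex just before $u_i$. It suffices to show that
$\kappa\leq 10$.

For all $i$, and all $j>i$, the following are Hamiltonian cycles. The dots stand
for stretches of the path, which may be reversed or consist of one vertex.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{cycle} & \text{deleted edges} & \text{inserted edges}\\ \hline
y\cdots s_i,\ x\cdots u_i,\ y
   & xy,\ s_iu_i & s_ix,\ u_iy\\
y\cdots s_i,\ s_j\cdots u_i,\ x\cdots u_j,\ y
   & xy,\ s_iu_i,\ s_ju_j & s_is_j,\ u_ix,\ u_jy
\end{array}
\]
The edges $u_iy$, $u_ix$ and $u_jy$ are shorter than $xy$, which has length 2.
So in each row the first inserted edge is at least as long as every deleted
edge. Since $d(s_i,u_i)\geq\norm{s_i}-1$, we get
\begin{align}
  d(s_i,x) &\geq 2 && \text{for all } i, \label{eq:x}\\
  d(s_i,s_j) &\geq \max\{2,\ \norm{s_i}-1,\ \norm{s_j}-1\}
     && \text{for all } i\neq j. \label{eq:s}
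\end{align}

Only these two inequalities are used from now on. Suppose that $\kappa\geq 11$,
and renumber the points so that $\norm{s_1}\leq\norm{s_2}\leq\cdots$. We first
bound their distances from $o$, and then the angles that they form at $o$.

\begin{lemma}\label{lem:norms}
We have $\norm{s_2}\geq\sqrt{3/2}$, $\norm{s_3}\geq 3/2$ and
$\norm{s_4}\geq\sqrt3$.
\end{lemma}

\begin{proof}
Let $s=(\xi,\eta)$ be one of the points $s_i$. Inequality~\eqref{eq:x} says that
$2\xi\geq 3-\norm{s}^2$.
\begin{itemize}
\item If $\norm{s}<\sqrt{3/2}$, then
  $d(s,y)^2=\norm{s}^2-2\xi+1\leq 2\norm{s}^2-2<1$. So $s$ lies in the open
  unit disk centered at $y$.
\item If $\norm{s}<3/2$, then $\xi>3/8$. So $s$ lies in the rectangle
  $[\frac38,\frac32]\times[0,\frac32]$, whose diagonal is $\frac{15}{8}$, or in
  its mirror image in the horizontal axis.
\item If $\norm{s}<\sqrt3$, then $\xi>0$. So $s$ lies in a half-disk of radius
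  $\sqrt3$, which is the union of three $60^\circ$ sectors of diameter $\sqrt3$.
\end{itemize}
The points $s_i$ are at distance at least 2 from each other, so the open disk,
each rectangle and each sector contain at most one of them.
\end{proof}

\begin{lemma}\label{lem:angles}
If $i\neq j$ and $\norm{s_i},\norm{s_j}\geq c\geq 1$, then
\[
  \cos\angle s_ios_j\leq\max\left\{\frac{c^2+5}{6c},\ \frac79\right\}.
\]
\end{lemma}

\begin{proof}
Call the two norms $a\leq b$, and let $t=d(s_i,s_j)+1$. By~\eqref{eq:s}, we have
$t\geq 3$ and $c\leq a\leq b\leq t$. The law of cosines gives
\[
  \cos\angle s_ios_j=\frac{a^2+b^2-(t-1)^2}{2ab}\leq\frac{a^2+2t-1}{2at}.
\]
Here we raised $b$ to $t$, which is allowed because the derivative
$(b^2-a^2+(t-1)^2)/(2ab^2)$ with respect to $b$ is positive for $b\geq a$. The
right-hand side is convex in $a$, so on $[c,t]$ it is largest at $a=c$ or at
$a=t$. As $t\geq 3$, its values there are
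\[
  \frac1c+\frac{c^2-1}{2ct}\leq\frac{c^2+5}{6c}
  \qquad\text{and}\qquad
  1-\frac12\Bigl(1-\frac1t\Bigr)^2\leq\frac79. \qedhere
\]
\end{proof}

For $2\leq i<j$, we apply Lemma~\ref{lem:angles} with the value of $c$ supplied
by Lemma~\ref{lem:norms}:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c@{\qquad}c@{\qquad}l@{\qquad}l}
i & c & \cos\angle s_ios_j\text{ is at most} & \text{which is less than}\\ \hline
2 & \sqrt{3/2} & 13/(6\sqrt6)=0.8845\ldots & \cos 27.5^\circ=0.8870\ldots\\
3 & 3/2 & 29/36=0.8055\ldots & \cos 36^\circ=0.8090\ldots\\
\geq 4 & \sqrt3 & 7/9=0.7777\ldots & \cos 38.9^\circ=0.7782\ldots
\end{array}
\]
Now discard $s_1$. The ten rays from $o$ through $s_2,\dots,s_{11}$ are distinct
and cut the full angle into ten parts. The two parts next to $s_2$ exceed
$27.5^\circ$. At most two other parts are next to $s_3$, and they exceed
$36^\circ$. All the remaining parts exceed $38.9^\circ$. Hence
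\[
  360^\circ>2\cdot 27.5^\circ+2\cdot 36^\circ+6\cdot 38.9^\circ=360.4^\circ,
\]
a contradiction. Thus $\kappa\leq 10$, every edge of $m$ lies in $\GG{10}$, and
Theorem~\ref{thm:main} is proved.

\section{Concluding remarks}
\label{sec:remarks}

The middle row of the last table is enough for the bound 11: the points
$s_3,s_4,\dots$ form pairwise angles greater than $36^\circ$ at $o$, so there
are at most nine of them. The other two rows serve only to show that nine such
points leave no room for $s_2$.

No better bound than 10 follows from~\eqref{eq:x} and~\eqref{eq:s} alone. They
are satisfied by $y$ together with the vertices of a regular nonagon with center
$o$ and circumradius~3, whose side is $6\sin 20^\circ>2$. Any improvement must
therefore use more information about the cycle. As long as one works with a
bottleneck cycle, the order cannot drop below 8, because Biniaz
\textit{et al.}~\cite{BiniazBottleneck} found sets $S$ for which $\GG{7}$
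contains no such cycle. For Hamiltonicity itself, the best lower bound that we
know of is 2, from~\cite{Kaiser}.

\end{document}
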